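\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\Large\bf The Berger--Coburn phenomenon for Hankel operators\\ on Fock-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{15cm}\small
\noindent{\bf Abstract}\quad The Berger--Coburn phenomenon for the Schatten class $S_p$ is the implication $H_f\in S_p\Rightarrow H_{\overline f}\in S_p$ for Hankel operators with bounded symbols. We prove that $\|H_f\|_{S_2}=\|H_{\overline f}\|_{S_2}$ on every weighted Fock space over $\CC$, with no smoothness, subharmonicity or growth assumption on the weight. In every other dimension and for every other exponent, the phenomenon fails for some weight. For weights on $\CC^n$ with a slowly varying complex Hessian and the natural lower bound on the kernel, we show that the identity still holds, and that the compact version is equivalent to a uniform Liouville theorem. For such weights on $\CC$ and $1<p\le2$, the phenomenon is equivalent to a Muckenhoupt condition. We also solve the two problems of Asghari, Hu and Virtanen on doubling Fock spaces. For regular radial weights we find the exact set of exponents in every dimension. If $n\ge2$ and the weight has infinite order, the phenomenon holds for all $p>1$ except $p=2n$.

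\smallskip
\noindent{\bf Mathematics Subject Classification (2020).}\quad Primary 47B35, 30H20; Secondary 32A36, 47B10.

\noindent{\bf Keywords.}\quad Fock-type space, Hankel operator, Schatten class, Berger--Coburn phenomenon.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

By a weight we mean any locally bounded measurable function $\varphi:\CC^n\to\mathbb R$. Let $dV$ be Lebesgue measure, and put $d\mu=e^{-\varphi}dV$ and $L^2_\varphi=L^2(\CC^n,\mu)$. The entire functions in $L^2_\varphi$ form the Fock space $F^2_\varphi$. We write $K(z,w)$ for its reproducing kernel, $k_z$ for the normalized kernel, and $P$ for the orthogonal projection onto $F^2_\varphi$. The Hankel operator with symbol $f\in L^\infty=L^\infty(\CC^n)$ is
$$H_f:F^2_\varphi\to L^2_\varphi,\qquad H_fg=fg-P(fg).$$
Let $S_p$, $0<p<\infty$, be the Schatten classes, and let $S_\infty$ be the compact operators. We set $\|X\|_{S_p}=\infty$ if $X\notin S_p$. The subject of this paper is the set
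$$\BC(\varphi)=\{p\in(0,\infty]:\ H_f\in S_p\text{ implies }H_{\overline f}\in S_p\text{ for all }f\in L^\infty\}.$$
Since $\|H_fg\|$ is the distance from $fg$ to $F^2_\varphi$, this set does not change when a bounded function is added to $\varphi$.

For the Gaussian weight, Berger and Coburn \cite{BC} discovered that $\infty\in\BC(\varphi)$, and Bauer \cite{Ba} proved that $2\in\BC(\varphi)$. The analogous statements fail on the Hardy and Bergman spaces. Zhu \cite{Zhu} suggested that the absence of nonconstant bounded analytic or harmonic functions partly explains the difference, and Hagger and Virtanen \cite{HaV} confirmed this for compactness and Gaussian weights. Hu and Virtanen \cite{HV1,HV2,HV3} showed that $(1,\infty]\subseteq\BC(\varphi)$ when $i\partial\db\varphi\simeq i\partial\db|z|^2$. Counterexamples for $p\le1$ are given in \cite{X,HV3,LWX}. The recent extensions of the phenomenon in \cite{LWZ,LWX} also require $i\partial\db\varphi\simeq i\partial\db|z|^2$.

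Much less is known without this restriction. Suppose that $n=1$ and $\Delta\varphi$ is a doubling measure. Hu and Virtanen \cite[Open Problems 2 and 3]{HV3} asked for a description of $\BC(\varphi)$ in this case. Asghari, Hu and Virtanen \cite{AHV} proved that $\|H_f\|_{S_2}\simeq\|H_{\overline f}\|_{S_2}$. They asked whether the phenomenon holds for the other $p\in(1,\infty)$, and whether it always fails for $p\le1$. On the Fock-type spaces of Seip and Youssfi \cite{SY}, the compact and Schatten class Hankel operators were described by Zeng, Wang and Hu \cite{ZWH}, who did not determine $\BC(\varphi)$.

Our first theorem identifies the only case in which the phenomenon does not depend on the weight.

\begin{theorem}\label{t1}
\textup{(A)} For every weight $\varphi$ on $\CC$ and every $f\in L^\infty$,
\begin{equation}\label{HS}
\|H_f\|_{S_2}=\|H_{\overline f}\|_{S_2}.
\end{equation}
\textup{(B)} Let $n\ge1$ and $0<p\le\infty$ with $(n,p)\ne(1,2)$. Then $p\notin\BC(\varphi)$ for some continuous weight $\varphi$ on $\CC^n$.
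\end{theorem}

Part (A) rests on the following inequality, which holds for every weight on $\CC$:
\begin{equation}\label{univ}
\int_\CC\int_\CC\frac{|z-w|^2}{(1+|z|^2)(1+|w|^2)}\,|K(z,w)|^2\,d\mu(z)\,d\mu(w)\le1.
\end{equation}
It has two further consequences.

\begin{corollary}\label{c1}
Let $\varphi$ be a weight on $\CC$ with $F^2_\varphi\ne\{0\}$.\\
\textup{(A)} Every bounded fixed point of the Berezin transform $\widetilde f(z)=\langle fk_z,k_z\rangle$ is constant.\\
\textup{(B)} The determinantal point process with kernel $K$ on $(\CC,\mu)$ is number rigid. That is, the number of points in a bounded open set is almost surely determined by the points outside it.
\end{corollary}

Part (A) is classical for the Gaussian weight \cite{Zhu}; see \cite{ACS} for polynomial fixed points when $\varphi=|z|^m$. Part (B) was proved for the Gaussian weight in \cite{GP}, for $\Delta\varphi\simeq1$ in \cite{BQ}, and for a class of radial weights in \cite{GK}.

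The remaining results involve the geometry of the weight. For a strictly plurisubharmonic $\varphi\in C^2(\CC^n)$, set
$$|\xi|_z^2=\sum_{j,k}\varphi_{j\overline k}(z)\xi_j\overline{\xi_k},\qquad E(z,r)=\{w:|w-z|_z<r\},\qquad d\nu=\det(\varphi_{j\overline k})\,dV.$$
Let $|\cdot|_\varphi$ be the dual norm on forms, and let $B(z,r)$ be the ball for the length metric defined by the norms $|\cdot|_z$. We call $\varphi$ \emph{admissible} if there are $A\ge1$ and $0<r_0\le1$ such that, for all $z$,
\begin{gather}
A^{-1}|\xi|_z\le|\xi|_w\le A|\xi|_z\quad\text{for }w\in E(z,r_0),\ \xi\in\CC^n,\label{A1}\\
K(z,z)e^{-\varphi(z)}\ge A^{-1}\det(\varphi_{j\overline k}(z)).\label{A2}
\end{gather}
For $n=1$ the second condition follows from the first. We call $\varphi$ \emph{asymptotically flat} if there is $A$ such that, for every $r>0$, the inequalities in \eqref{A1} hold on $E(z,r)$ for all sufficiently large $|z|$.

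The Seip--Youssfi weights are $\varphi(z)=\Psi(|z|^2)$, where $\Psi\in C^3[0,\infty)$ satisfies $\Psi'>0$, $\Psi''\ge0$, $\Psi'''\ge0$ and, with $\Phi(x)=x\Psi'(x)$ and some $\eta<1/2$,
\begin{equation}\label{SYc}
\Phi''(x)=O\big(x^{-1/2}\Phi'(x)^{1+\eta}\big),\qquad \Psi''(x)=O\big(x^{-1/2}\Psi'(x)^{1+\eta}\big)\qquad(x\to\infty).
\end{equation}
The second bound is required only if $n\ge2$. These weights are admissible and asymptotically flat (Lemma \ref{lSY}). Doubling weights on $\CC$, and the weights of \cite{LWZ} on $\CC^n$, are bounded perturbations of admissible weights.

For an admissible weight, define
$$L(r)=\sup_{z\in\CC^n}\ \sup\{|\partial h(z)|_\varphi:\ h\text{ is holomorphic on }B(z,r),\ |h|\le1\}.$$
For fixed $z$, the inner supremum tends to $0$ as $r\to\infty$; this is Liouville's theorem. What matters for compactness is whether the convergence is uniform in $z$.

\begin{theorem}\label{t2}
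Let $\varphi$ be an admissible weight on $\CC^n$.\\
\textup{(A)} The identity \eqref{HS} holds for all $f\in L^\infty$.\\
\textup{(B)} $\infty\in\BC(\varphi)$ if and only if $L(r)\to0$ as $r\to\infty$.\\
\textup{(C)} If $\varphi$ is asymptotically flat, then $\{2,\infty\}\subseteq\BC(\varphi)\subseteq(1,\infty]$.
\end{theorem}

Recall that a positive function $W$ belongs to the Muckenhoupt class $A_p$, $1<p<\infty$, if
$$\sup_D\frac1{|D|}\Big(\int_DW\,dV\Big)^{1/p}\Big(\int_DW^{1-p'}dV\Big)^{1/p'}<\infty,$$
where $D$ runs over the Euclidean balls and $1/p+1/p'=1$.

\begin{theorem}\label{t3}
Let $\varphi$ be an admissible weight on $\CC$, and let $\rho=(\varphi_{z\overline z})^{-1/2}$.\\
\textup{(A)} For $1<p<\infty$, the estimate $\|H_{\overline f}\|_{S_p}\lesssim\|H_f\|_{S_p}$ holds on $L^\infty$ if and only if $\rho^{p-2}\in A_p$.\\
\textup{(B)} For $1<p\le2$, we have $p\in\BC(\varphi)$ if and only if $\rho^{p-2}\in A_p$. The same is true for $2<p<\infty$ if $\varphi$ is invariant under a nonzero translation.\\
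\textup{(C)} If $\rho(z)=o(|z|)$ as $z\to\infty$, then $\BC(\varphi)\subseteq(1,\infty]$.
\end{theorem}

\begin{corollary}\label{c2}
If $\Delta\varphi$ is a doubling measure on $\CC$, then $\{2,\infty\}\subseteq\BC(\varphi)\subseteq(1,\infty]$. For the doubling weights $\varphi=(\re z)^2+(\re z)^{2k}$, $k=2,3,\dots$,
$$\BC(\varphi)=\Big(2-\frac1k,\ 2+\frac1{k-1}\Big)\cup\{\infty\}.$$
\end{corollary}

Thus the first question of \cite{AHV} has a negative answer for every $p\ne2$. Their second question, and \cite[Open Problem 3]{HV3} on compactness, have positive answers. In Section \ref{s6} we also give admissible weights on $\CC$ with $\BC(\varphi)=\{2,\infty\}$ and with $\BC(\varphi)=(1,\infty)$. On the latter space the original theorem of Berger and Coburn fails.

Finally, let $\varphi(z)=\Psi(|z|^2)$ with $\Psi\in C^3[0,\infty)$, $\Psi'>0$ and $\Phi'>0$. Put $\lambda=\Phi'/\Psi'=x\Phi'/\Phi$. We call $\varphi$ \emph{regular of order} $m\in(0,\infty]$ if
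\begin{equation}\label{reg}
\lambda(x)\to m/2\quad\text{and}\quad x\lambda'(x)/\lambda(x)^2\to0\qquad(x\to\infty).
\end{equation}
For instance, $|z|^m$ is a bounded perturbation of a regular weight of order $m$, while $\Psi=e^x$ and $\Psi=\exp(e^x)$ give regular weights of infinite order.

\begin{theorem}\label{t4}
Let $\varphi$ be a regular weight of order $m$ on $\CC^n$. Then
$$\BC(\varphi)=\begin{cases}
\big(\max\{1,\tfrac{2m}{m+2}\},\infty\big],&n=1,\ m<\infty,\\
[2,\infty],&n=1,\ m=\infty,\\
(1,\infty],&n\ge2,\ m<\infty,\\
(1,\infty]\setminus\{2n\},&n\ge2,\ m=\infty.
\end{cases}$$
\end{theorem}

The number $2m/(m+2)$ already occurs in the counterexamples of \cite{AHV}. Theorem \ref{t4} shows that for $p>2$ the phenomenon can hold without the $A_p$ condition. For $2<p<\infty$ and general admissible weights on $\CC$, we characterize only the norm estimate. So \cite[Open Problem 2]{HV3} is answered completely for $p\le2$, and in its quantitative form for $p>2$.

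The proof of \eqref{univ} is a dimension count in the spirit of the Berger--Shaw theorem \cite{BS}; it needs no pointwise information on $K$. For admissible weights we use Luecking's distance to holomorphic functions \cite{Lu}, as developed in \cite{HV1,HV2,ZWH}, to reduce the problem to a comparison of $\partial u$ with $\db u$. Hu and Virtanen \cite{HV1} made this comparison by singular integrals, and the relevance of the Muckenhoupt condition to their argument was pointed out in \cite{AHV}. The main difficulty for $n\ge2$ is that the metric is not isotropic, so Euclidean singular integrals are available only locally. For $p=2$ we use Hodge theory instead. For radial weights we prove a Hardy inequality for $\db$ by integrating over complex lines tangent to spheres.

Section \ref{s2} contains the local theory. Sections \ref{s3} and \ref{s4} treat the Hilbert--Schmidt class, compactness and the exponents $p\le1$. The integral estimates are proved in Section \ref{s5} and applied in Section \ref{s6}.

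We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on $\varphi$, $n$ and $p$ but not on the points or functions involved. If also $b\lesssim a$, we write $a\simeq b$. For a function or form $\alpha$, $\|\alpha\|_p$ is the norm of $|\alpha|_\varphi$ in $L^p(\nu)$. Discs in $\CC$ are denoted by $D(a,t)$, and $\DD=D(0,1)$.

\section{Preliminaries}\label{s2}

The methods of this section are standard; compare \cite{Lu,SV,HV1,ZWH}. We give proofs because our class of weights is larger.

Let $\varphi\in C^2(\CC^n)$ be strictly plurisubharmonic and satisfy \eqref{A1}. \emph{Normalized coordinates at $z$} are complex affine coordinates $\zeta$ centered at $z$ in which $|\cdot|_z$ is the Euclidean norm. In these coordinates the metric and $\nu$ are uniformly comparable to the Euclidean ones on $E(z,r_0)$.

We use H\"ormander's theorem in the following form \cite{De}. Suppose that $i\partial\db(\varphi+\psi)\ge\frac12i\partial\db\varphi$ as currents and that $\alpha$ is a $\db$-closed $(0,1)$-form. Then $\db v=\alpha$ has a solution with
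\begin{equation}\label{Hor}
\int|v|^2e^{-\psi}d\mu\le2\int|\alpha|_\varphi^2\,e^{-\psi}d\mu,
\end{equation}
provided the right side is finite.

\begin{lemma}\label{lq}
For each $z$ there is a holomorphic function $q$ on $E(z,r_0/2)$ with $|\varphi-2\re q|\lesssim1$. Consequently, for $g$ holomorphic on $E(z,r_0/2)$,
\begin{equation}\label{mean}
|g(z)|^2e^{-\varphi(z)}\lesssim\det(\varphi_{j\overline k}(z))\int_{E(z,r_0/2)}|g|^2d\mu.
\end{equation}
\end{lemma}
\begin{proof}
Work in normalized coordinates. Poincar\'e's homotopy formula gives a uniformly bounded real $1$-form $\beta$ on $E(z,r_0)$ with $d\beta=i\partial\db\varphi$. Its $(0,1)$ part is $\db$-closed, so it equals $\db v$ for some $v$ that is uniformly bounded on $E(z,r_0/2)$. Then $\varphi-2\operatorname{Im}v$ is pluriharmonic, which gives $q$. The mean value inequality for $ge^{-q}$ gives \eqref{mean}.
\end{proof}

\begin{lemma}\label{lA2}
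The weight $\varphi$ is admissible in each of the following cases.\\
\textup{(A)} There is a function $\rho$ with $|\xi|_z\simeq|\xi|/\rho(z)$. This is always so for $n=1$.\\
\textup{(B)} $\varphi$ is asymptotically flat and $1\in F^2_\varphi$.
\end{lemma}
\begin{proof}
Given $c>0$, choose $M>1$ and a smooth nondecreasing function $\theta$ such that $\theta(\tau)=n\tau$ for $\tau\le0$, $\theta''\ge-c^2/8$, and $\theta$ is constant for $\tau\ge2\log M$. Suppose that a point $z$ satisfies
\begin{equation}\label{low}
|\xi|_w\ge c|\xi|_z/(1+|w-z|_z)\quad\text{for }w\in E(z,M).
\end{equation}
In normalized coordinates put $\psi=\theta(\log|\zeta|^2)$. This function is bounded above, and it is plurisubharmonic off the shell $1\le|\zeta|\le M$. On the shell its Levi form is at least $-c^2|\xi|_z^2/(8|\zeta|^2)\ge-|\xi|_w^2/2$.

Let $\chi$ be a fixed cutoff supported in $|\zeta|<r_0/2$ and equal to $1$ near $0$. Solve $\db v=e^q\db\chi$ by \eqref{Hor}. Since $e^{-\psi}$ is not integrable at $z$, we have $v(z)=0$. The entire function $g=\chi e^q-v$ satisfies $|g(z)|^2e^{-\varphi(z)}\simeq1$ and $\|g\|^2\lesssim1/\det(\varphi_{j\overline k}(z))$. Hence \eqref{A2} holds at $z$ with a uniform constant.

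In case (A), consider separately $z\in E(w,r_0)$ and $z\notin E(w,r_0)$ to get $\rho(w)\lesssim\rho(z)+|w-z|$. So \eqref{low} holds for all $z$, with $c$ independent of $M$. In case (B), \eqref{low} holds with $c=1/A$ outside a compact set, and on that set $K(z,z)$ is continuous and positive.
\end{proof}

By compactness, an asymptotically flat weight automatically satisfies \eqref{A1}. For a radial weight, let $P_z$ be the orthogonal projection onto $\CC z$ and let $x=|z|^2$. Then
\begin{equation}\label{radm}
|\xi|_z^2=\Phi'(x)|P_z\xi|^2+\Psi'(x)|(I-P_z)\xi|^2.
\end{equation}

\begin{lemma}\label{lSY}
Every Seip--Youssfi weight is asymptotically flat and admissible.
\end{lemma}
\begin{proof}
As $1\in F^2_\varphi$, it suffices to prove flatness. This is clear if $\Psi''\equiv0$. Otherwise $\Phi'\ge\Psi'\to\infty$, and by \eqref{SYc} the derivative of $t\mapsto\Phi'(t^2)^{-1/2}$ tends to $0$. This settles the case $n=1$.

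For $n\ge2$, the derivative of $\Psi'(t^2)^{-1/2}$ also tends to $0$, and $\lambda\lesssim1+x^{1/2}(\Psi')^\eta=o(\Phi)$. Fix $r$, let $w\in E(z,r)$ and let $z\to\infty$. Then
$$\big||w|^2-|z|^2\big|\le2r|z|(\Phi')^{-1/2}+r^2/\Psi'=(2r+o(1))|z|(\Phi')^{-1/2}.$$
Thus $|w|-|z|=O((\Phi')^{-1/2})$, so both $\Phi'(|w|^2)/\Phi'(x)$ and $\Psi'(|w|^2)/\Psi'(x)$ tend to $1$. Also $\|P_w-P_z\|^2=O(1/\Phi)=o(1/\lambda)$. Now \eqref{radm} shows that $|\xi|_w/|\xi|_z\to1$ uniformly.
\end{proof}

For the rest of this section $\varphi$ is admissible. Put $\delta=r_0/(12A)$. By \eqref{mean} and \eqref{A2}, the holomorphic function $k_ze^{-q}\det(\varphi_{j\overline k}(z))^{-1/2}$ is uniformly bounded on $E(z,r_0/2)$, and its modulus at $z$ is bounded below. So there is $0<r_1\le\delta/(2A)$ such that
\begin{equation}\label{ker}
|k_z|^2d\mu\simeq d\nu\quad\text{on }E(z,r_1).
\end{equation}

Let $r_2=r_1/(3A)$, and take a maximal set $\{a_j\}$ for which the ellipsoids $E(a_j,r_2/(6A^2))$ are disjoint. By \eqref{A1}, the ellipsoids $E(a_j,r_2/2)$ cover $\CC^n$. A comparison of volumes shows that each $E(a_j,r_0)$ meets a bounded number of the $E(a_i,r_0)$. Write
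$$E_j=E(a_j,r_2),\qquad Q_j=E(a_j,r_1),$$
and note that $Q_j\subseteq E(z,\delta)\subseteq E(a_j,r_0/2)$ for $z\in E_j$. There is a smooth partition of unity $\{\eta_j\}$ subordinate to $\{E_j\}$ whose derivatives of order at most $2$ are uniformly bounded in normalized coordinates.

Let $[\alpha]_j$ be the norm of $|\alpha|_\varphi$ in $L^2(E_j,\nu)$. Let $G_j(f)$ be the distance in $L^2(Q_j,\nu)$ from $f$ to the holomorphic functions. To match our convention for $S_\infty$, we set $\|c\|_{l^\infty}=\infty$ unless $c_j\to0$.

\begin{lemma}\label{lup}
Let $0<p\le\infty$ and $f\in L^\infty$. Then $\|H_f\|_{S_p}\lesssim\|\{[f]_j\}\|_{l^p}$. If $\db f\in L^2_{\rm loc}$, then also $\|H_f\|_{S_p}\lesssim\|\{[\db f]_j\}\|_{l^p}$.
\end{lemma}
\begin{proof}
We have $\|H_fg\|\le\|fg\|$, and $\|H_fg\|\lesssim\||\db f|_\varphi\,g\|$ by \eqref{Hor}. So it suffices to estimate multiplication by $\phi\in L^2_{\rm loc}$ as an operator from $F^2_\varphi$ to $L^2_\varphi$.

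Let $X_j$ be multiplication by $\phi$ from the holomorphic functions in $L^2(E(a_j,r_0/2),\mu)$ to $L^2(E_j,\mu)$. If $g$ vanishes to order $N\ge0$ at $a_j$, the Schwarz lemma for $ge^{-q}$ on $E(a_j,r_0/4)$ gives $\|X_jg\|\lesssim2^{-N}[\phi]_j\|g\|$. Such functions form a subspace of codimension at most $N^n$. Hence $\|X_j\|_{S_p}\lesssim[\phi]_j$. Finally $\|\phi g\|\le\|(\bigoplus_jX_j)Jg\|$, where $Jg=\{g|_{E(a_j,r_0/2)}\}$ defines a bounded operator.
\end{proof}

\begin{lemma}\label{lG}
Let $f\in L^\infty$.\\
\textup{(A)} For $0<p\le\infty$, $\|H_f\|_{S_p}\lesssim\|\{G_j(f)\}\|_{l^p}$. The reverse inequality holds for $1\le p\le\infty$.\\
\textup{(B)} There is a smooth function $u$ whose derivatives of order at most $2$ at each point, in normalized coordinates at that point, are $O(\|f\|_\infty)$, and such that $\|f-u\|_2\lesssim\|H_f\|_{S_2}$ and
$$\|\db u\|_p\lesssim\|H_f\|_{S_p},\qquad\|H_{\overline f}\|_{S_p}\lesssim\|H_f\|_{S_p}+\|\partial u\|_p\qquad(1\le p<\infty).$$
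If $H_f$ is compact, then $|\db u|_\varphi\to0$ at infinity. If in addition $|\partial u|_\varphi\to0$, then $H_{\overline f}$ is compact.\\
\textup{(C)} If $f$ is holomorphic on $Q_j$, then $G_j(\overline f)\gtrsim\sup_{E_j}|\partial f|_\varphi$. Hence, if $f$ is holomorphic on $E(z,\delta)$ for all $z$ in a measurable set $U$, then
$$\int_U|\partial f|_\varphi^p\,d\nu\lesssim\|H_{\overline f}\|_{S_p}^p\qquad(1\le p<\infty).$$
\end{lemma}
\begin{proof}
By \eqref{ker}, the distance in $L^2(Q_j,\mu)$ from $fk_{a_j}$ to the holomorphic functions is comparable to $G_j(f)$. So there is $e_j\in L^2(Q_j,\mu)$, of norm at most $1$ and orthogonal to the holomorphic functions, with
\begin{equation}\label{ej}
\langle H_fk_{a_j},e_j\rangle=\langle fk_{a_j},e_j\rangle\simeq G_j(f).
\end{equation}
The sequence $\{e_j\}$ is a Bessel sequence by bounded overlap, and $\{k_{a_j}\}$ is one by \eqref{mean} and \eqref{A2}. For $p\ge1$ the $l^p$ norm of the diagonal of a matrix is at most its $S_p$ norm. This proves the reverse inequality in (A).

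Let $h_j$ be the best holomorphic approximation to $f$ in $L^2(Q_j,\nu)$, and put $u=\sum_j\eta_jh_j$. The bounds on $u$ and its derivatives follow from Cauchy's estimates. Let $G_j^*$ be the sum of the $G_i(f)$ with $Q_i\cap Q_j\ne\emptyset$. If $w\in E(a_j,2r_2)\cap E_i$, then $E(w,r_2)\subseteq Q_i\cap Q_j$, so $h_i-h_j$ and its first derivatives at $w$ are $O(G_j^*)$. Since $u-h_j=\sum_i\eta_i(h_i-h_j)$, we get
$$|u-h_j|+|\partial u-\partial h_j|_\varphi+|\db u|_\varphi\lesssim G_j^*\quad\text{on }E(a_j,2r_2).$$
Thus $[f-u]_j+[\db u]_j\lesssim G_j^*$. The mean value inequality for $\partial h_j$ also gives
$$[\partial u]_j\lesssim G_j^*+\int_{E(a_j,2r_2)}|\partial u|_\varphi\,d\nu.$$
The rest of (A), and (B), follow by applying Lemma \ref{lup} to $f-u$, $u$ and their conjugates.

In (C), the function $\overline{f-f(a_j)}$ is orthogonal to the holomorphic functions in $L^2(Q_j,dV)$. So $G_j(\overline f)\simeq\|f-f(a_j)\|_{L^2(Q_j,\nu)}$. Now use Cauchy's estimates and (A).
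\end{proof}

\begin{lemma}\label{lcg}
If $p\in\BC(\varphi)$, then $\|H_{\overline f}\|_{S_p}\lesssim\|H_f\|_{S_p}+\|f\|_\infty$ for $f\in L^\infty$.
\end{lemma}
\begin{proof}
The right side is a complete quasi-norm on $\{f\in L^\infty:H_f\in S_p\}$. Apply the closed graph theorem to the real-linear map $f\mapsto H_{\overline f}$.
\end{proof}

\section{Hilbert--Schmidt Hankel Operators}\label{s3}

For an arbitrary weight, put
$$d\kappa(z,w)=|K(z,w)|^2d\mu(z)\,d\mu(w),\qquad\mathcal E(f)=\frac12\iint|f(z)-f(w)|^2d\kappa.$$
If $f$ is bounded with compact support and $M_f$ denotes multiplication by $f$, then
\begin{equation}\label{cs}
\|H_f\|_{S_2}^2=\|M_fP\|_{S_2}^2-\|PM_fP\|_{S_2}^2=\iint\big(|f(z)|^2-f(z)\overline{f(w)}\big)\,d\kappa=\mathcal E(f).
\end{equation}
So \eqref{HS} holds for such symbols. The problem is to cut off a general symbol at a small cost.

\begin{lemma}\label{luniv}
Inequality \eqref{univ} holds for every weight on $\CC$.
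\end{lemma}
\begin{proof}
Let $\mu_T$ be the restriction of $\mu$ to $D(0,T)$. Let $\mathcal P_d\subseteq L^2(\mu_T)$ be the space of polynomials of degree less than $d$, and let $K_{T,d}$ be its kernel. On $L^2(\mu_T;\CC^2)$ consider the orthogonal projection $\Pi$ onto $\mathcal P_d\oplus\mathcal P_d$. Consider also the operator $N$ of multiplication by $N(z)$, the orthogonal projection of $\CC^2$ onto the line spanned by $(1,z)$.

The operator $X=\Pi N\Pi$ is positive. It fixes $(g,zg)$ for every $g\in\mathcal P_{d-1}$. Therefore
$$d-1\le\tr X^2=\iint\tr\big(N(z)N(w)\big)\,|K_{T,d}(z,w)|^2\,d\mu_T\,d\mu_T.$$
On the other hand, $\iint|K_{T,d}|^2d\mu_T\,d\mu_T=d$, and
$$1-\tr\big(N(z)N(w)\big)=1-\frac{|1+z\overline w|^2}{(1+|z|^2)(1+|w|^2)}=\frac{|z-w|^2}{(1+|z|^2)(1+|w|^2)}.$$
Subtracting gives \eqref{univ} for $K_{T,d}$ and $\mu_T$.

Since $\varphi$ is bounded on $D(0,T)$, the polynomials are dense in the Bergman space of $\mu_T$. So $K_{T,d}$ converges pointwise to the kernel $K_T$ of that space. Extend $K_T(\cdot,w)$ by zero. Its norm $K_T(w,w)^{1/2}$ decreases with $T$. Every weak limit point as $T\to\infty$ is entire and reproduces the value at $w$ on $F^2_\varphi$. Hence $K_T(\cdot,w)\to K(\cdot,w)$ weakly, and therefore pointwise. Two applications of Fatou's lemma finish the proof.
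\end{proof}

\begin{lemma}\label{lcut}
For every weight on $\CC$ there are $\theta_l\in C_c^\infty(\CC)$ with $0\le\theta_l\le1$, $\theta_l=1$ on $D(0,l)$, and $\mathcal E(\theta_l)\to0$ as $l\to\infty$.
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(\CC)$ with $0\le\chi\le1$ and $\chi=1$ on $\DD$. It is Lipschitz for the chordal metric. By \eqref{univ} for the weights $\varphi(T\,\cdot)$, the functions $\chi(z/T)-\chi(w/T)$ are bounded in $L^2(\kappa)$. As $T\to\infty$ they tend to $0$ pointwise, hence weakly. By Mazur's lemma, some convex combination $\theta_l$ of the functions $\chi(\cdot/T)$, $T\ge l$, satisfies $\mathcal E(\theta_l)<1/l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\,\textup{(A)}]
We have $H_{\theta_lf}=(I-P)M_{\theta_l}H_f+H_{\theta_l}PM_f$. So \eqref{cs} gives
$$\|H_{\theta_l\overline f}\|_{S_2}=\|H_{\theta_lf}\|_{S_2}\le\|H_f\|_{S_2}+\|f\|_\infty\,\mathcal E(\theta_l)^{1/2}.$$
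Since $H_{\theta_l\overline f}\to H_{\overline f}$ strongly, Fatou's lemma yields $\|H_{\overline f}\|_{S_2}\le\|H_f\|_{S_2}$. Now interchange $f$ and $\overline f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
(A) Dividing out zeros shows that $K(z,z)>0$ for all $z$. We may assume that the fixed point $f$ is real. The equation $\widetilde f=f$ and the symmetry of $\kappa$ give
$$\iint(f(z)-f(w))(g(z)-g(w))\,d\kappa=0$$
for every bounded $g$ with compact support. Taking $g=\theta_l^2f$ and expanding, we find
$$\mathcal E(\theta_lf)=\frac12\iint f(z)f(w)(\theta_l(z)-\theta_l(w))^2d\kappa\le\|f\|_\infty^2\,\mathcal E(\theta_l).$$
By Fatou's lemma $\mathcal E(f)=0$. As $K\ne0$ almost everywhere, $f$ is constant.

(B) The variance of the sum of $\theta_l$ over the points of the process equals $\mathcal E(\theta_l)$. By the criterion of Ghosh and Peres \cite{GP}, a process is number rigid if, for each bounded set, this variance can be made arbitrarily small by test functions equal to $1$ on that set. So Lemma \ref{lcut} applies.
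\end{proof}

In higher dimensions a Fock space can imitate the Bergman space $A^2(\DD)$.

\begin{lemma}\label{lex}
Let $n\ge2$. There are a continuous weight on $\CC^n$ and a bounded continuous $f$ such that $H_f\in S_p$ for all $p>0$, while $H_{\overline f}$ is not compact.
\end{lemma}
\begin{proof}
Call an operator \emph{small} if it lies in every $S_p$. Let $\mathcal O(\Omega)$ denote the Fr\'echet space of holomorphic functions on $\Omega$. We first note that a continuous linear map $J$ from a Hilbert space to $\mathcal O(\CC^n)$ is small as a map into $L^2(w\,dV)$, for some continuous $w>0$. Indeed, let $\chi\ge0$ be continuous with compact support and $\chi(0)>0$. The maps $J_l=\chi(\cdot/l)^{1/2}J$ into $L^2(dV)$ are small, by Taylor expansion as in Lemma \ref{lup}. Take $w=\sum_l c_l\chi(\cdot/l)$, where $0<c_l\le2^{-l}$ and $c_l\|J_l^*J_l\|_{S_{1/l}}\le2^{-l}$.

There is a proper holomorphic embedding $\iota:\DD\to\CC^2\subseteq\CC^n$ \cite{St}. By Cartan's Theorem B, $g\mapsto g\circ\iota$ maps $\mathcal O(\CC^n)$ onto $\mathcal O(\DD)$. By the open mapping theorem, null sequences lift to null sequences. Let $\{e_l\}_{l\ge1}$ be the orthonormal basis of monomials in $A^2(\DD)$, and lift the null sequence $\{le_l\}$ to a null sequence $\{lg_l\}$. Then $Je_l=g_l$ defines a continuous map $J:A^2(\DD)\to\mathcal O(\CC^n)$ with $(Ja)\circ\iota=a$.

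Choose $w_0$ so that $J$ is small into $L^2(w_0dV)$. Then choose $w_1$ so that the inclusion of the entire functions in $L^2(w_0dV)$ into $L^2(w_1dV)$ is small. Denote the two norms by $\|\cdot\|_{(0)}$ and $\|\cdot\|_{(1)}$. For entire $g$ we have $|g|+|\nabla g|\le C(z)\|g\|_{(1)}$, with a continuous function $C(z)$.

Let $b(\zeta)=\exp\frac{\zeta+1}{\zeta-1}$. This function is not in the little Bloch space, so the Hankel operator $H^{\DD}_{\overline b}$ on $A^2(\DD)$ is not compact \cite{Ax}. The set $\iota(\DD)$ is closed and has volume zero. So Tietze's theorem and a cutoff give a continuous $f$ with $|f|\le1$, $f\circ\iota=b$ and $\int|f|^2C^2w_0\,dV\le1$. In particular $\|fg\|_{(0)}\le\|g\|_{(1)}$ for entire $g$.

Let $\beta$ be a continuous probability density supported in the unit ball of $\CC^n$. On $\DD\times\CC^n$ put $d\sigma=\beta(y)\,dV(\zeta)\,dV(y)$ and $\iota'(\zeta,y)=\iota(\zeta)+\varepsilon(\zeta)y$. Choose the continuous function $\varepsilon:\DD\to(0,1)$ so small that
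\begin{equation}\label{close}
\|(\phi g)\circ\iota'-(\phi g)\circ\iota\|_{L^2(\sigma)}\le\|g\|_{(1)}\quad\text{for entire }g\text{ and }\phi\in\{1,f,\overline f\}.
\end{equation}
Since $\iota$ is proper, the image of $\sigma$ under $\iota'$ has a continuous density $w_2$. Define $e^{-\varphi}=w_0+w_2$, so that
$$\|F\|^2=\|F\|_{(0)}^2+\|F\circ\iota'\|_{L^2(\sigma)}^2.$$
By \eqref{close}, the maps $J:A^2(\DD)\to F^2_\varphi$ and $g\mapsto g\circ\iota$ from $F^2_\varphi$ to $A^2(\DD)$ are bounded.

For $g\in F^2_\varphi$ let $g_1=J(b\cdot(g\circ\iota))$. Then $(fg-g_1)\circ\iota=0$, so \eqref{close} gives
$$\|H_fg\|\le\|fg-g_1\|\lesssim\|g\|_{(1)}+\|g_1\|_{(0)}.$$
Hence $H_f$ is small. For $a\in A^2(\DD)$ let $g=Ja$ and $g_2=P(\overline fg)$. Then
$$\|H^\DD_{\overline b}a\|\le\|(\overline fg-g_2)\circ\iota\|_{L^2(\sigma)}\le\|H_{\overline f}g\|+\|g\|_{(1)}+\|g_2\|_{(1)}.$$
If $H_{\overline f}$ were compact, $H^\DD_{\overline b}$ would be compact too.
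\end{proof}

Lemma \ref{lex} proves Theorem \ref{t1}\,(B) for $n\ge2$. For admissible weights we use the classical argument by which harmonic functions of finite energy on a complete K\"ahler manifold are pluriharmonic; see \cite{Li,Gr}.

\begin{proof}[Proof of Theorem \ref{t2}\,\textup{(A)}]
By symmetry we may assume that $H_f\in S_2$. Take $u$ from Lemma \ref{lG}, so that $f-u$ and $\db u$ lie in $L^2(\nu)$. Approximating $\varphi$ in the fine $C^2$ topology gives a smooth K\"ahler form $\omega\simeq i\partial\db\varphi$. It is complete, because \eqref{A1} implies $B(z,r_0/A)\subseteq E(z,r_0)$. In this proof, inner products and harmonicity refer to $\omega$.

Let $\Omega_l=\{|z|<l\}$. Stokes' theorem for $dg\wedge d\overline v\wedge\omega^{n-1}$ gives
\begin{equation}\label{Kah}
\langle\partial g,\partial v\rangle=\langle\db g,\db v\rangle\quad\text{for }g\in W^{1,2}(\Omega_l),\ v\in W_0^{1,2}(\Omega_l).
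\end{equation}
Let $h_l$ be harmonic in $\Omega_l$, continuous on $\CC^n$ and equal to $u$ outside $\Omega_l$. Then $|h_l|\le\|u\|_\infty$. Put $v_l=u-h_l$. By \eqref{Kah}, $\db v_l$ is the orthogonal projection of $\db u$ onto $\db W_0^{1,2}(\Omega_l)$. These subspaces increase, so $\db v_l$ converges in $L^2$. By \eqref{Kah} again, so does $\partial v_l$.

A subsequence of $h_l$ converges locally uniformly to a bounded harmonic function $h$. The form $\db h$ is in $L^2$, and it is harmonic because the Laplacian of a K\"ahler metric commutes with $\db$. On a complete manifold, harmonic $L^2$ forms are closed \cite[Section 1.1]{Gr}. Thus $\partial\db h=0$. A bounded pluriharmonic function on $\CC^n$ is constant, and so $dv_l\to du$ in $L^2$.

The symbols $f_l=v_l+\chi_{\Omega_l}(f-u)$ are bounded and have compact support. By Lemma \ref{lup},
$$\|H_{f-f_l}\|_{S_2}+\|H_{\overline{f-f_l}}\|_{S_2}\lesssim\|d(u-v_l)\|_2+\|(1-\chi_{\Omega_l})(f-u)\|_2\to0.$$
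Since \eqref{HS} holds for each $f_l$, it holds for $f$.
\end{proof}

\section{Compactness and Small Exponents}\label{s4}

Let $\varphi$ be admissible. Iterating \eqref{A1} along curves shows that $|\cdot|_w$ and $|\cdot|_z$ are comparable for $w\in B(z,r)$, with a constant depending only on $r$. In particular, the balls $B(z,r)$ are uniformly bounded in normalized coordinates at $z$. The first half of the next proof adapts the idea of \cite{HaV} to spaces without translations.

\begin{proof}[Proof of Theorem \ref{t2}\,\textup{(B)}]
Assume that $L(r)\to0$ and that $H_f$ is compact. Take $u$ from Lemma \ref{lG}; we must show that $|\partial u|_\varphi\to0$. Suppose instead that $|\partial u(b_l)|_\varphi\ge\varepsilon>0$ with $b_l\to\infty$.

Fix $r$. Let $u_l$ and $X_l$ be the function $u$ and the closure of $B(b_l,r)$, written in normalized coordinates at $b_l$. There is $t>0$ such that, for all $l$, the Euclidean $2t$-neighborhood of $X_l$ corresponds to a subset of $B(b_l,r+1)$. On these neighborhoods the $u_l$ are uniformly bounded in $C^2$, and $\db u_l\to0$ uniformly.

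Passing to a subsequence, assume that $X_l\to X$ in the Hausdorff metric. Let $U$ be the open $t$-neighborhood of $X$. For large $l$, the set $U$ contains $X_l$ and lies in its $2t$-neighborhood. So a further subsequence of $u_l$ converges in $C^1_{\rm loc}(U)$ to a holomorphic function $h$ with $|h|\le\|u\|_\infty$ and $|\partial h(0)|\ge\varepsilon$. Viewing $h$ as a function on $B(b_l,r)$ for one large $l$, we get $L(r)\ge\varepsilon/\|u\|_\infty$. As $r$ was arbitrary, this is a contradiction.

Conversely, suppose that the nonincreasing function $L$ stays above some $2\varepsilon>0$. By Cauchy's estimates, the inner supremum in the definition of $L(r)$ tends to $0$ uniformly on compact sets. We can therefore choose, one after another, disjoint balls $B(b_l,l)$ tending to infinity and holomorphic functions $h_l$ on them with $|h_l|\le1$ and $|\partial h_l(b_l)|_\varphi\ge\varepsilon$.

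Let $\chi_l$ be a Lipschitz function of the distance to $b_l$ which is supported in $B(b_l,l)$, equals $1$ on $B(b_l,l/2)$, and satisfies $0\le\chi_l\le1$ and $|d\chi_l|_\varphi\lesssim1/l$. Put $f=\sum_l\chi_lh_l$. Then $|\db f|_\varphi\to0$ at infinity, so $H_f$ is compact by Lemma \ref{lup}. By Lemma \ref{lG}\,(C), $G_j(\overline f)$ does not tend to $0$. Hence $H_{\overline f}$ is not compact.
\end{proof}

The following condition is sufficient for $L(r)\to0$:
\begin{equation}\label{temp}
\text{for each }r\text{ there is }C_r\text{ such that }|\xi|_w\le C_r|\xi|_z\text{ for all }z\text{ and all }w\in E(z,r).
\end{equation}
Indeed, it gives $E(z,r)\subseteq B(z,C_rr)$, and then $L(C_rr)\le1/r$ by the Schwarz lemma.

\begin{proof}[Proof of Theorem \ref{t2}\,\textup{(C)}]
An asymptotically flat weight satisfies \eqref{temp}, so $\{2,\infty\}\subseteq\BC(\varphi)$. It remains to exclude $p\le1$.

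Given a large $T$, choose $z$ so that the inequalities in \eqref{A1} hold on $E(z,3nT)$. In normalized coordinates at $z$, let $\Omega$ be the polydisc of radius $T$. For a polynomial $h$ of one variable, put $f=h(\zeta_1/T)\chi_\Omega$. Then $G_j(f)=0$ unless $Q_j$ meets $\partial\Omega$. This happens for $O(T^{2n-1})$ indices, and for these $G_j(f)\lesssim\sup_{Q_j}|h(\zeta_1/T)|$.

Suppose that $1\in\BC(\varphi)$. Compare $\sum_jG_j(f)$ with the integral of $|h(\zeta_1/T)|$ over a neighborhood of $\partial\Omega$ of fixed width. Lemma \ref{lG}\,(A) and (C) give, as $T\to\infty$,
$$\|H_f\|_{S_1}\lesssim T^{2n-1}\Big(\int_0^{2\pi}|h(e^{it})|\,dt+o(1)\Big),\qquad\|H_{\overline f}\|_{S_1}\gtrsim T^{2n-1}\Big(\int_\DD|h'|\,dV-o(1)\Big).$$
By Lemma \ref{lcg}, $\int_\DD|h'|\,dV\lesssim\int_0^{2\pi}|h(e^{it})|\,dt$ for all polynomials $h$. Take $h(\zeta)=\sum_{l=1}^N\zeta^{2^l}$. The right side is $O(\sqrt N)$. For $2^{-l-1}<1-r<2^{-l}$ and $l\le N$, the mean of $|h'|$ on $|\zeta|=r$ is at least $2^lr^{2^l-1}\gtrsim2^l$. So the left side is $\gtrsim N$, a contradiction.

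Now let $p<1$ and $h(\zeta)=\zeta$. Then $\|H_f\|_{S_p}^p\lesssim T^{2n-1}$. Take the functions $e_j$ of \eqref{ej} for the symbol $\overline f$, and define $Y:F^2_\varphi\to l^2$ by
$$Yg=\{\langle H_{\overline f}g,e_j\rangle\}_{Q_j\subseteq\Omega}=\big\{\big\langle(\overline f-\overline{f(a_j)})g,e_j\big\rangle\big\}_{Q_j\subseteq\Omega}.$$
The second expression gives $\|Y\|\lesssim1/T$. By \eqref{ej} and Lemma \ref{lG}\,(C), $\|Y\|_{S_1}\gtrsim T^{2n-1}$. Hence
$$\|H_{\overline f}\|_{S_p}^p\gtrsim\|Y\|_{S_p}^p\ge\|Y\|_{S_1}\|Y\|^{p-1}\gtrsim T^{2n-p}.$$
By Lemma \ref{lcg}, $p\notin\BC(\varphi)$.
\end{proof}

\section{Integral Estimates for the Gradient}\label{s5}

In the first lemma all norms of forms are Euclidean. For $W=1$ this is the estimate used in \cite{HV1}.

\begin{lemma}\label{lCZ}
Let $1<p<\infty$ and $W\in A_p$. Every bounded smooth function $u$ on $\CC^n$ satisfies
$$\int|\partial u|^pW\,dV\lesssim\int|\db u|^pW\,dV.$$
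\end{lemma}
\begin{proof}
Assume the right side is finite. The second order Riesz transforms are bounded on $L^p(W)$ \cite{CF}. So $g_j=4\sum_k(\partial_j\partial_k\Delta^{-1})\db_ku$ satisfies the required bound, and $F=\partial_ju-g_j$ is harmonic. Write $F(a)$ as the integral of $F$ against a smooth radial bump on the ball $D$ with center $a$ and radius $T$. Integration by parts, H\"older's inequality and the $A_p$ condition give
$$|F(a)|\lesssim\frac{\|u\|_\infty}T+\|g_j\|_{L^p(W)}\Big(\int_DW\,dV\Big)^{-1/p}.$$
An $A_p$ weight has infinite mass. Letting $T\to\infty$, we obtain $F=0$.
\end{proof}

For the rest of this section $\varphi$ is regular. By \eqref{reg}, we have $\lambda\gtrsim1$ and $|x\lambda'|\lesssim\lambda^2$ on $(0,\infty)$. Put
$$s=\log\Phi(x)\in\mathbb R,\qquad R=(\Phi/\lambda)^{1/2}.$$
We regard radial functions as functions of $z$, of $x=|z|^2$ or of $s$, as convenient. Then $ds=\lambda\,dx/x$. Since $\det(\varphi_{j\overline k})=\Phi'(\Psi')^{n-1}$, the measure $\nu$ is a constant multiple of the product of $e^{ns}ds$ and the normalized measure on the unit sphere. Moreover,
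$$\frac{d\log R}{ds}=\frac12\Big(1-\frac{x\lambda'}{\lambda^2}\Big)\to\frac12\qquad(s\to\pm\infty).$$
So for every $\varepsilon>0$ there is $C_\varepsilon$ with
\begin{equation}\label{Rg}
C_\varepsilon^{-1}e^{(1/2-\varepsilon)\tau}\le\frac{R(s+\tau)}{R(s)}\le C_\varepsilon e^{(1/2+\varepsilon)\tau}\qquad(s\in\mathbb R,\ \tau\ge0).
\end{equation}

\begin{lemma}\label{lloc}
The weight $\varphi$ is asymptotically flat and admissible. For $1<p<\infty$ and smooth $u$,
\begin{equation}\label{loc}
\|\partial u\|_p\lesssim\|\db u\|_p+\|u/R\|_p.
\end{equation}
\end{lemma}
\begin{proof}
For $z\ne0$, formula \eqref{radm} gives
\begin{equation}\label{resc}
|\xi|_z^2/R(z)^2\simeq\big(\lambda|\xi|^2+\lambda^2|P_z\xi|^2\big)/x.
\end{equation}
Let $w\in E(z,cR(z))$, where $c$ is a small constant. Then $|w-z|\lesssim c|z|\lambda^{-1/2}$ and $|P_z(w-z)|\lesssim c|z|/\lambda$. Thus $|\log(|w|^2/x)|\lesssim c/\lambda$ and $\|P_w-P_z\|^2\lesssim1/\lambda$. Since $1/\lambda$ is a Lipschitz function of $\log x$, the function $\lambda$ stays comparable to $\lambda(x)$ between $x$ and $|w|^2$. Hence $s$ changes by $O(c)$. It follows that $R(w)\simeq R(z)$ and $|\cdot|_w\simeq|\cdot|_z$ on $E(z,cR(z))$.

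As $R\to\infty$, the weight is asymptotically flat. As $\Phi\to\infty$, we have $\Psi/\log x\to\infty$ and so $1\in F^2_\varphi$. By Lemma \ref{lA2}, $\varphi$ is admissible.

We have shown that the norms $|\cdot|_z/R(z)$ satisfy \eqref{A1} on $\CC^n\setminus\{0\}$. The covering argument of Section \ref{s2} gives ellipsoids $E(b_l,cR(b_l)/2)$ which cover this set and whose doubles have bounded overlap. Let $\chi_l$ be a cutoff which equals $1$ on such an ellipsoid, is supported in its double, and satisfies $|d\chi_l|_\varphi\lesssim1/R$. Apply Lemma \ref{lCZ} with $W=1$ to $\chi_lu$ in normalized coordinates at $b_l$, and sum the $p$th powers.
\end{proof}

The next Hardy inequality removes the last term of \eqref{loc}. It is a quantitative form of the Hartogs phenomenon.

\begin{lemma}\label{lHardy}
Let $n\ge2$ and $1<p<2n$. If $u$ is bounded and smooth with $\|\db u\|_p<\infty$, then there is $c\in\CC$ such that
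$$\|(u-c)/R\|_p\lesssim\|\db u\|_p.$$
\end{lemma}
\begin{proof}
Let $N(x)$ be the $L^p$ mean of $|\db u|_\varphi$ on the sphere $|z|^2=x$. Thus $\|\db u\|_p^p\simeq\int N^pe^{ns}ds$.

We first find $c$. The Euclidean norm satisfies $|\db u|\lesssim(\Phi')^{1/2}|\db u|_\varphi$, and $(\Phi'/x)^{1/2}dx=R\,ds$. Since $n/p>1/2$, H\"older's inequality and \eqref{Rg} give
\begin{equation}\label{int}
\int_{|z|>1}\frac{|\db u|}{|z|^{2n-1}}\,dV\lesssim\int_{\log\Phi(1)}^\infty RN\,ds<\infty.
\end{equation}
Let $\Gamma$ be the fundamental solution of the Euclidean Laplacian. By \eqref{int}, the function $v=4\sum_k\partial_k\Gamma*\db_ku$ is well defined, and $u-v$ is harmonic. The mean of $|z-w|^{1-2n}$ over $|z|<T$ is $O((T+|w|)^{1-2n})$. By dominated convergence, the mean of $|v|$ over $|z|<T$ tends to $0$. The mean value property now shows that $u-v$ is bounded, hence equal to a constant $c$. Let $M(x)$ be the $L^p$ mean of $|u-c|$ on $|z|^2=x$. Since $v=u-c$ is bounded, we obtain $\liminf_{x\to\infty}M(x)=0$.

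For a unitary matrix $U$, consider the complex line $\gamma(\zeta)=U(\sqrt x,\zeta,0,\dots,0)$. Put $y=|\gamma(\zeta)|^2=x+|\zeta|^2$. By \eqref{radm},
$$|\gamma'(\zeta)|_{\gamma(\zeta)}^2\le\Psi'(y)+\Phi'(y)(y-x)/y.$$
The Cauchy--Pompeiu formula for $F=(u-c)\circ\gamma$ reads
$$F(0)=\frac1{2\pi}\int_0^{2\pi}F(Te^{it})\,dt-\frac1\pi\int_{|\zeta|<T}\frac{\partial F}{\partial\overline\zeta}\,\frac{dV(\zeta)}\zeta.$$
Take $L^p$ norms with respect to the Haar measure in $U$, and use Minkowski's inequality. The first term contributes at most $M(x+T^2)$, which tends to $0$ along a sequence of values of $T$. Therefore
\begin{equation}\label{M1}
M(x)\le\int_x^\infty\Big(1+\frac1{\lambda(y)(1-x/y)}\Big)^{1/2}N(y)\Big(\frac{\Phi'(y)}y\Big)^{1/2}dy.
\end{equation}

Let $s$ and $s+\tau$ correspond to $x$ and $y$. The function $\log\lambda$ is Lipschitz in $s$. So for $\tau\le1$ we have $\log(y/x)\simeq\tau/\lambda(y)\lesssim1$, and hence $\lambda(y)(1-x/y)\simeq\tau$. By monotonicity in $x$, it follows that $\lambda(y)(1-x/y)\gtrsim\min\{1,\tau\}$ for all $\tau$. In the variable $s$, \eqref{M1} and \eqref{Rg} now give
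$$\frac{e^{ns/p}M(s)}{R(s)}\lesssim\int_0^\infty(1+\tau^{-1/2})\,e^{-(n/p-1/2-\varepsilon)\tau}\,e^{n(s+\tau)/p}N(s+\tau)\,d\tau.$$
Choose $\varepsilon<n/p-1/2$ and apply Young's convolution inequality in $L^p(ds)$.
\end{proof}

\section{Schatten Class Hankel Operators}\label{s6}

\begin{proof}[Proof of Theorem \ref{t3}]
Here $E(z,r)=D(z,r\rho(z))$ and $d\nu=\rho^{-2}dV$. For $1<p<\infty$ put $W=\rho^{p-2}$ and $\sigma=W^{1-p'}=\rho^{p'-2}$, and write $W(D)$ and $\sigma(D)$ for their integrals over $D$. We have $\|\partial u\|_p^p=\int|u_z|^pW\,dV$, and similarly for $\db u$. So if $W\in A_p$, Lemmas \ref{lG} and \ref{lCZ} give $\|H_{\overline f}\|_{S_p}\lesssim\|H_f\|_{S_p}$. This proves sufficiency in (A) and (B).

For necessity, let $D=D(a,t)$ and $D'=D(a+10t,t)$. We must show that
\begin{equation}\label{goal}
W(D)^{1/p}\sigma(D)^{1/p'}\lesssim t^2.
\end{equation}
If $\delta\rho(z)\ge t$ for some $z\in D\cup D'$, then $D\subseteq E(z,r_0)$, and \eqref{goal} follows from \eqref{A1}. So assume that $\delta\rho<t$ on $D\cup D'$. Then
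\begin{equation}\label{cell}
\rho(z)^{p'}\lesssim\sigma(D\cap E(z,\delta))\quad\text{for }z\in D.
\end{equation}
Consider the symbol
$$f(z)=\frac1\pi\int_D\frac{\sigma(\zeta)}{z-\zeta}\,dV(\zeta).$$
It is bounded, tends to $0$ at infinity, and satisfies $|\db f|_\varphi^p=\rho^{p'}\chi_D$. By Lemma \ref{lup}, \eqref{cell} and bounded overlap, $\|H_f\|_{S_p}^p\lesssim\sigma(D)$. We claim that, under each of the hypotheses in (A) and (B),
\begin{equation}\label{claim}
\|H_{\overline f}\|_{S_p}^p\lesssim\sigma(D).
\end{equation}

In (A) this is immediate. Next let $p\in\BC(\varphi)$ and $p\le2$. Then $p'\ge2$, so \eqref{cell} gives $\sup_D\sigma\lesssim\sigma(D)^{1-2/p'}$. The elementary bound for a Cauchy transform yields
$$\|f\|_\infty\lesssim\big(\sigma(D)\sup\nolimits_D\sigma\big)^{1/2}\lesssim\sigma(D)^{1/p},$$
and \eqref{claim} follows from Lemma \ref{lcg}.

Finally let $p\in\BC(\varphi)$ and suppose that $\varphi$ has a period $b\ne0$. Translation by $b$ is a unitary operator $U$ commuting with $P$, and $U^l\to0$ weakly as $|l|\to\infty$. For $X\in S_p$ and fixed $N$,
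$$\Big\|\sum_{j=1}^NU^{jl}XU^{-jl}\Big\|_{S_p}\to N^{1/p}\|X\|_{S_p}\qquad(l\to\infty).$$
For $X$ of finite rank this holds because the summands become orthogonal, and the general case follows by density. Apply Lemma \ref{lcg} to $\sum_{j=1}^Nf(\cdot+jlb)$ and let $l\to\infty$. We obtain
$$N^{1/p}\|H_{\overline f}\|_{S_p}\lesssim N^{1/p}\|H_f\|_{S_p}+\|f\|_\infty.$$
Letting $N\to\infty$ proves \eqref{claim}.

For $z\in D'$, the function $f$ is holomorphic on $E(z,\delta)$. Also $|f'(z)|\gtrsim\sigma(D)/t^2$, because $z-\zeta\in D(10t,2t)$ for $\zeta\in D$. So Lemma \ref{lG}\,(C) and \eqref{claim} give $W(D')^{1/p}\sigma(D)^{1/p'}\lesssim t^2$. Interchanging the discs gives $W(D)^{1/p}\sigma(D')^{1/p'}\lesssim t^2$. Multiply these estimates and use H\"older's inequality $\pi t^2\le W(D')^{1/p}\sigma(D')^{1/p'}$. This proves \eqref{goal}.

For (C), suppose that $p\le1$ belongs to $\BC(\varphi)$. We average over translates of Xia's example \cite{X}. Let $f_a(z)=\rho(a)/(z-a)$ outside $E(a,\delta)$, and let $f_a=0$ on $E(a,\delta)$. Then $\|f_a\|_\infty\lesssim1$, and $G_j(f_a)\ne0$ for only a bounded number of $j$. By Lemmas \ref{lG} and \ref{lcg},
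$$\|H_{\overline{f_a}}\|_{S_1}\le\|H_{\overline{f_a}}\|_{S_p}\lesssim1.$$
Let $\rho_T=\sup_{D(0,T)}\rho=o(T)$, and let $\Omega=\{(a,z)\in D(0,T)^2:|z-a|>2\rho_T\}$. Apply Lemma \ref{lG}\,(C) with exponent $1$ and integrate in $a$ to get
$$\iint_\Omega\frac{\rho(a)}{\rho(z)}\,\frac{dV(z)\,dV(a)}{|z-a|^2}\lesssim T^2.$$
The set $\Omega$ is symmetric, and $\rho(a)/\rho(z)+\rho(z)/\rho(a)\ge2$. So for large $T$ the left side is at least $\iint_\Omega|z-a|^{-2}\gtrsim T^2\log(T/\rho_T)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Define $\varrho(z)$ by $(\Delta\varphi)(D(z,\varrho(z)))=1$. We use the following facts from \cite{MMO}; see also \cite[Sections 1 and 2]{AHV}. The function $\varrho$ is $1$-Lipschitz, and $\varrho(z)=O(|z|^\beta)$ at infinity for some $\beta<1$. For each $r$, we have $\varrho(w)\simeq\varrho(z)$ on $D(z,r\varrho(z))$. After a bounded perturbation, $\varphi$ is smooth and $\Delta\varphi\simeq\varrho^{-2}$ \cite[Theorem 14]{MMO}.

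The perturbed weight is admissible by Lemma \ref{lA2}, and it satisfies \eqref{temp}. The first assertion therefore follows from Theorems \ref{t2} and \ref{t3}\,(C).

For the polynomial weight, $\Delta\varphi\simeq(1+|\re z|)^{2k-2}$ is doubling and $\rho\simeq(1+|\re z|)^{1-k}$. The function $(1+|\re z|)^\alpha$ is in $A_p$ exactly when $-1<\alpha<p-1$. Apply Theorem \ref{t3}\,(B) with $\alpha=(k-1)(2-p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\,\textup{(B)}]
By Lemma \ref{lex} we may assume that $n=1$. Write $t=\re z$.

For $\varphi=\cosh t$, the function $\rho\simeq e^{-|t|/2}$ is bounded and $\log\rho$ is Lipschitz. So $\varphi$ is admissible and satisfies \eqref{temp}. For $p\ne2$ the measure $\rho^{p-2}dV$ is not doubling, so $\rho^{p-2}\notin A_p$. Theorems \ref{t2} and \ref{t3} give $\BC(\varphi)=\{2,\infty\}$.

It remains to treat $p=\infty$. Let
$$\rho=\operatorname{dist}(t,\mathbb Z)+e^{-|t|},$$
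and let $\varphi=\varphi(t)$ solve $\varphi''=4\rho^{-2}$. Since $\rho$ is $2$-Lipschitz, $\varphi$ is admissible. For an integer $l\ge2$ put $b_l=l+e^{-l/2}$. The distance from $b_l$ to the line $t=l$ is at least
$$\int_0^{e^{-l/2}}\frac{d\tau}{\tau+e^{-l}}\ge\frac l2.$$
So $h(z)=e^{-l/2}/(z-l+e^{-l/2})$ is holomorphic and bounded by $1$ on $B(b_l,l/2)$, while $\rho(b_l)|h'(b_l)|\ge1/4$. Thus $L\ge1/4$ and $\infty\notin\BC(\varphi)$.

In fact $\BC(\varphi)=(1,\infty)$ for this weight. Let $0\le\beta<1$ and let $I$ be an interval. If $\sup_I\rho\ge4|I|$, then $\rho$ is comparable to a constant on $I$. Otherwise $\sup_I\rho\lesssim\min\{|I|,1\}$, while the mean of $\rho^{-\beta}$ on $I$ is $O(\min\{|I|,1\}^{-\beta})$. In both cases the mean of $\rho^{-\beta}$ is $O(\inf_I\rho^{-\beta})$. Hence $\rho^{p-2}\in A_p$ for $1<p\le2$. Condition \eqref{goal} is symmetric in $p$ and $p'$, so it holds for $2<p<\infty$ as well. Theorem \ref{t3} completes the argument.
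\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Lemma \ref{lloc} and Theorem \ref{t2}\,(C), we have $\{2,\infty\}\subseteq\BC(\varphi)\subseteq(1,\infty]$. Let $1<p<\infty$. By Lemma \ref{lG}, $p\in\BC(\varphi)$ provided that every bounded smooth $u$ with $\|\db u\|_p<\infty$ has $\|\partial u\|_p<\infty$. We distinguish five cases.

\emph{Case 1: $p>2n$.} By \eqref{Rg}, $\int_{|z|>1}R^{-p}d\nu<\infty$. Modify $u$ on a compact set so that it vanishes for $|z|\le1$, and apply \eqref{loc}. Thus $p\in\BC(\varphi)$.

\emph{Case 2: $p<2n$ and $n\ge2$.} Apply \eqref{loc} to $u-c$ and use Lemma \ref{lHardy}. We get $\|\partial u\|_p\lesssim\|\db u\|_p$, so $p\in\BC(\varphi)$.

\emph{Case 3: $p=2n$ and $m<\infty$.} Here $\lambda\simeq1$, so $|\xi|_z\simeq(\Psi')^{1/2}|\xi|$ and $d\nu\simeq(\Psi')^ndV$. The norm $\|\cdot\|_{2n}$ of a $1$-form is therefore comparable to its Euclidean $L^{2n}$ norm. Lemma \ref{lCZ} with $W=1$ gives $p\in\BC(\varphi)$.

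\emph{Case 4: $p=2n$, $n\ge2$ and $m=\infty$.} Let $\chi$ be smooth, equal to $1$ on $[0,3]$ and equal to $0$ on $[4,\infty)$. For large $T$ put
$$f_T(z)=\chi(|z|^2/T)\,z_1/\sqrt T.$$
Then $\|f_T\|_\infty\lesssim1$. The form $\db f_T$ is a multiple of $\db|z|^2$ and is supported in $3T\le x\le4T$. So \eqref{radm} gives $|\db f_T|_\varphi^2\lesssim1/(x\Phi')=1/(\lambda\Phi)$. By \eqref{resc}, $|w|/|z|\to1$ for $w\in E(z,1)$ as $z\to\infty$. By the proof of Lemma \ref{lloc}, $\lambda\Phi$ is comparable to a constant on $E(z,1)$ for large $z$. Lemma \ref{lup} now yields
$$\|H_{f_T}\|_{S_{2n}}^{2n}\lesssim\int_{2T<x<5T}(\lambda\Phi)^{-n}d\nu\simeq\int_{2T}^{5T}\lambda^{1-n}\frac{dx}x\lesssim1.$$
On the set $U=\{T<x<2T,\ |z_1|^2<x/2\}$ we have
$$|\partial f_T|_\varphi^2\ge\frac{1-|z_1|^2/x}{T\Psi'}\gtrsim\frac1\Phi.$$
Since $n\ge2$, this set occupies a fixed positive proportion of each sphere that it meets. By Lemma \ref{lG}\,(C),
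$$\|H_{\overline{f_T}}\|_{S_{2n}}^{2n}\gtrsim\int_U\Phi^{-n}d\nu\simeq\int_T^{2T}\lambda\,\frac{dx}x\to\infty.$$
Lemma \ref{lcg} shows that $2n\notin\BC(\varphi)$.

\emph{Case 5: $p<2$ and $n=1$.} By Theorem \ref{t3}\,(B), we must decide when $W=\Phi'(|z|^2)^{1-p/2}$ belongs to $A_p$. Since $\Phi'=\lambda\Phi/x$, condition \eqref{reg} gives
$$\frac{d\log W}{d\log|z|}\to\alpha:=(m-2)(1-p/2)\in(-1,\infty].$$
If $\alpha=\infty$, then $W\,dV$ is not doubling, so $W\notin A_p$.

Let $\alpha<\infty$ and put $\sigma=W^{1-p'}$. The function $W$ is comparable to a constant on each disc $D(a,t)$ with $t<|a|/2$. So it suffices to test the $A_p$ condition on discs centered at $0$. For these, $W(D(0,T))\simeq T^2W(T)$. Thus $W\in A_p$ if and only if
$$\frac{\sigma(D(0,T))}{T^2\sigma(T)}=2\pi\int_0^1\frac{\sigma(tT)}{\sigma(T)}\,t\,dt$$
stays bounded as $T\to\infty$. The quotient $\sigma(tT)/\sigma(T)$ tends to $t^{-\alpha/(p-1)}$, and it is at most $C_\varepsilon t^{-\alpha/(p-1)-\varepsilon}$ for every $\varepsilon>0$. By this bound and Fatou's lemma, the integral stays bounded exactly when $\alpha<2(p-1)$, that is, when $p>2m/(m+2)$. This completes the proof.
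\end{proof}

\end{document}
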